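# Global Stability and Hysteresis at the Onset of Surface-Tension-Driven Bénard Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conduction in a liquid layer with a flat free surface is proved to attract disturbances of every amplitude beyond the limits set by the energy method, whatever the horizontal period. At infinite Prandtl number, the best known thresholds in Marangoni number rise from 66.84, 227.3 and 821.6 to 67.1, 235 and 1000 for Biot numbers 0, 10 and 100. The ratio of the global to the linear threshold, which energy theory allows to vanish at large Biot number, is shown to stay above a positive constant. The ratio is always less than one, because hexagons bifurcate subcritically at every Biot number.

---

How far below their onset Bénard's cells [1] can survive is still unknown. Pearson [2] found that surface tension gradients make conduction linearly unstable at a Marangoni number $M_c=79.61$. Weakly nonlinear theories [3] then predicted hexagons with a hysteresis of 0.2% to 2.3%, and Schatz *et al.* [4] observed the hysteretic transition and measured 3.2%. These studies, like simulations [5] and bifurcation analyses [6], follow particular patterns and cannot exclude convection at still lower $M$. That requires a proof of global stability. With the energy method, Davis [7] obtained stability below $M_D=56.77$ for every Prandtl number $Pr$. For $Pr=\infty$, Hagstrom and Doering [8] reached 58.36, and Fantuzzi and Wynn [9] found the exact limit of the method, $M_E=66.84$. These values are for Biot number $H=0$. The gap widens with $H$: $(M_E,M_c)$ is $(227.3,\,413.4)$ at $H=10$ and $(821.6,\,3304)$ at $H=100$ [9]. Energy limits have been passed for shear flows of prescribed period [10], but to our knowledge not for this problem.

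This Letter passes both energy limits. Let $M_G$ be the largest number such that, for $M<M_G$, every smooth, horizontally periodic solution relaxes to conduction in mean square temperature, whatever its periods and initial amplitude. We prove four statements.

**(i)** For every $H\ge0$, $M_G>M_D$ at every $Pr$, and $M_G>M_E$ at $Pr=\infty$. If $H>0$, then $M_G>M_E$ also holds for all $Pr$ above a finite value $Pr_0(H)$.

**(ii)** At $Pr=\infty$, $M_G\ge67.1,\ 235,\ 1000$ for $H=0,\ 10,\ 100$.

**(iii)** At every $Pr$, $M_G\ge H^{3/2}/(2+2H)$, whereas $M_D<188$ for all $H$. At $Pr=\infty$, $M_G\ge cM_c$ with $c>0$ independent of $H$, whereas $M_E/M_c=O(H^{-1/2})$.

**(iv)** At $Pr=\infty$, steady hexagons exist below $M_c$ for every $H\ge 0$, so $M_G<M_c$.

Our starting point is the observation in Ref. [9] that the disturbance limiting the energy method violates the thermal condition at the surface. We penalize it by giving extra weight to the temperature near the surface. The price is a cubic term, which we control with bounds that hold for any incompressible flow [11].

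We use Pearson's model, with the liquid depth, the vertical diffusion time and the conductive temperature drop as units. The liquid fills $0<z<1$, and $\zeta=1-z$ is the distance below the surface. The temperature $T=\theta-z$ and velocity $\mathbf u=(\mathbf u_h,w)$ obey

$$\partial_t\theta+\mathbf u\cdot\nabla\theta=\nabla^2\theta+w,\qquad Pr^{-1}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)=\nabla^2\mathbf u-\nabla\Pi,\qquad\nabla\cdot\mathbf u=0.\tag{1}$$

At $z=0$, $\theta$ and $\mathbf u$ vanish. At $z=1$, where we write $\theta=s$, the conditions are $w=0$, $\partial_z\mathbf u_h=-M\nabla_hs$ and $\partial_z\theta=-Hs$. Let $\langle\cdot\rangle$ be the volume average, $\|f\|^2=\langle |f|^2\rangle$, and $\langle\cdot\rangle_z$ the horizontal average at height $z$.

For any $\phi$ that vanishes at the bottom and equals $s$ at the surface, put $D(\phi)=\|\nabla\phi\|^2+H\langle s^2\rangle_1$. Integration by parts gives $\langle s\nabla_h\cdot\mathbf u_h\rangle_1=-\langle\nabla\phi\cdot\partial_z\mathbf u\rangle$, so the kinetic energy obeys

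$$\frac1{2Pr}\frac d{dt}\|\mathbf u\|^2+\|\nabla\mathbf u\|^2=M\langle s\nabla_h\cdot\mathbf u_h\rangle_1\le M\|\nabla\phi\|\,\|\nabla\mathbf u\|.\tag{2}$$

At $Pr=\infty$, $w$ equals its Stokes value $\bar w$. The Fourier mode of $\bar w$ with wavenumber $k$ is $Mg(z)s_{\mathbf k}$, where [2,8]

$$g=\frac{kS}{2N}\,\sinh kz\,[zL(k)-L(kz)].$$

Here $S=\sinh k$, $N=S\cosh k-k$ and $L(x)=x\coth x-1$. This function satisfies [12]

$$0\le g\le\gamma\zeta e^{-k\zeta},\qquad g\le\tfrac14kz\zeta\sinh kz,\qquad\gamma\equiv-g'(1)\le\min(k/2,\,k^2/4).\tag{3}$$

Let $\psi=\sinh kz/S$ and $\Lambda=k\coth k$. Let $y$ solve $-y''+k^2y=g$ with $y(0)=y(1)=0$, and put $\alpha=\int_0^1g\psi\,dz$ and $\beta=\frac14\int_0^1gy\,dz$. Completing the square gives

$$D(\phi)-\langle\bar w\phi\rangle=\sum_{\mathbf k}q_k(M)|s_{\mathbf k}|^2+\|\nabla\chi\|^2,\qquad q_k(M)=\Lambda+H-M\alpha-M^2\beta,\tag{4}$$

where $\chi_{\mathbf k}=\phi_{\mathbf k}-(\psi+My/2)s_{\mathbf k}$ vanishes on both boundaries. Then $M_c=\min_k(\Lambda+H)/\alpha$, and $M_E$ is the largest $M$ for which every $q_k\ge0$ [9]. Davis's limit $M_D$ is the largest $M$ for which some $\lambda>0$ gives

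$$\langle w\phi\rangle+\lambda M\langle\phi\nabla_h\cdot\mathbf u_h\rangle_1\le D(\phi)+\lambda\|\nabla\mathbf u\|^2\tag{5}$$

for all $\phi$ and solenoidal $\mathbf u$ that vanish at the bottom, with $w=0$ at the surface.

Two bounds on the temperature hold for any flow. The first is the maximum principle [13]. For any $\varepsilon>0$ there is a time $t_0$ after which

$$-\zeta-H^{-1}-\varepsilon\le\theta\le z+\varepsilon.\tag{6}$$

The second replaces the lower bound in (6), which is empty at $H=0$. Write $f_\pm=\max(\pm f,0)$ and $v=(-1-T)_+=(\theta_--\zeta)_+$. Multiplying the equation for $-1-T$ by $v^3$ gives

$$\tfrac14\frac d{dt}\langle v^4\rangle+\tfrac34\|\nabla v^2\|^2\le\langle s_-^3\rangle_1\le\tfrac38\langle v^4\rangle_1+\tfrac23\langle s_-^2\rangle_1.$$

At every height, $\langle v^4\rangle_z\le\|\nabla v^2\|^2$. With the notation $|f|_z^2=\int_{t_0}^t\langle f^2\rangle_z\,dt'$, it follows that

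$$|v^2|_z^2\le\tfrac{16}9|s_-|^2+O(1).\tag{7}$$

Constants in $O(\cdot)$ terms may depend on the solution, but not on $t$ or $z$.

We now introduce the weight

$$r(z)=r_0+(1-r_0)(1-\zeta/\delta)_+^2,\qquad \tfrac12\le r_0<1,\qquad \delta\le0.04,$$

and set $\eta=dr/dz$ and $\phi=r\theta$. Multiplying the heat equation by $r^2\theta$ gives the identity

$$\tfrac12\frac d{dt}\|\phi\|^2+D(\phi)-r_0\langle w\phi\rangle=\langle\eta^2\theta^2\rangle+\langle(r-r_0)w\phi\rangle+\langle r\eta\,w\theta^2\rangle.\tag{8}$$

The driving on the left is reduced by the factor $r_0$, and everything on the right is confined to $\zeta<\delta$.

Let $I(t)=\int_{t_0}^tD(\phi)\,dt'$, and let $\lesssim$ denote inequality up to an added $O(1+I^{1/2})$. By (2),

$$Pr^{-1}\|\mathbf u(t)\|^2+\int_{t_0}^t\|\nabla\mathbf u\|^2dt'\le M^2I+O(1).\tag{9}$$

Stability follows once $I$ is shown to be bounded. In that case $\|\theta\|^2$ and the upper bound $2\langle w\theta\rangle$ on its derivative are both integrable in time, so $\|\theta\|\to0$.

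In the surface layer $r-r_0=\eta(\delta-\zeta)/2$. Integrating (8) therefore gives

$$I-r_0\int_{t_0}^t\langle w\phi\rangle dt'\lesssim\int_0^\delta\Big[\frac{\eta^2}{r^2}|\phi|_z^2+\eta|w|_zG\Big]d\zeta,\qquad G=\frac{\delta-\zeta}2|\phi|_z+r|\theta^2|_z.\tag{10}$$

Suppose that $r_0\ge0.98$ and $\varepsilon\le0.02$. Then (6) and the Cauchy–Schwarz inequality give

$$\theta_+^4\le1.1\,\phi_+^2\le\tfrac{16}9s_+^2+3(\phi-s)^2.$$

Also $|\phi-s|_z^2\le\zeta I$, and $\theta^2\le\theta_+^2+v^2+2\zeta|\theta|$, where $\theta_+$ and $v$ have disjoint supports. Combining these with (7), we obtain for every $H\ge0$

$$G\le\big(\tfrac{16}9|s|^2+3\zeta I\big)^{1/2}+2\delta|\phi|_z+O(1).\tag{11}$$

The cubic term is now bounded by quadratic ones, with no restriction on amplitude or period.

To prove (i), take $r_0=1-\delta/2$, so that $\eta=1-\zeta/\delta$ in the surface layer. Both $|\phi|_z^2$ and $|s|^2$ are at most $I$, so $G\le\frac32I^{1/2}+O(1)$. By (9), $|w|_z\le M(\zeta I)^{1/2}+O(1)$. If $\int\langle w\phi\rangle dt'\lesssim mI$ for some number $m$, then (10) becomes

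$$I\lesssim\big[(1-\delta/2)\,m+0.35\,\delta+0.4\,M\delta^{3/2}\big]I.\tag{12}$$

For $M$ in any bounded range, we can fix $\delta$ so small that the bracket is less than one at $m=1$. It remains so for $m$ slightly greater than one, and $I$ is then bounded.

At $Pr=\infty$, Eq. (4) gives $m=M/M_E$. At any $Pr$, apply (5), with Marangoni number $M_D$, to the fields $\phi$ and $(M_D/M)\mathbf u$, and use the equality in (2). This gives $m=M/M_D$. The first two claims of (i) follow.

For the last claim of (i), let $H>0$, so that (6) bounds $\theta$ on both sides. Let $\mathbf V$ be the Stokes flow driven by the body force $\phi\,\hat{\mathbf z}$, with a rigid bottom and a stress-free surface. Testing the momentum equation with $\mathbf V$ gives

$$\langle w\phi\rangle=\langle\bar w\phi\rangle+\frac1{Pr}\Big[-\frac d{dt}\langle\mathbf V\cdot\mathbf u\rangle+\langle\partial_t\mathbf V\cdot\mathbf u\rangle+\langle\mathbf u\cdot(\mathbf u\cdot\nabla)\mathbf V\rangle\Big].$$

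By (9), the first term in brackets integrates to $O(1+I^{1/2})$. The third is at most $C\|\mathbf u\|^2$, because $\sup|\nabla\mathbf V|\le C\sup|\phi|$ [14]. Here and below, $C$ denotes constants independent of $Pr$, the periods and the initial state.

For the second term, let $\xi$ be the vertical component of the Stokes flow driven by the body force $\mathbf u$. It vanishes on both boundaries, and $\|\nabla\xi\|\le C\|\mathbf u\|$. The symmetry of the Stokes operator and Eq. (1) give

$$\langle\partial_t\mathbf V\cdot\mathbf u\rangle=\langle r\xi\,\partial_t\theta\rangle=\langle(\theta\mathbf u-\nabla\theta)\cdot\nabla(r\xi)\rangle+\langle r\xi w\rangle\le C\big[\|\nabla\mathbf u\|^2+D(\phi)\big].$$

By (9), we may thus take $m=M/M_E+C(1+M^2)/Pr$ in (12). This completes (i).

To prove (ii), we estimate (10) mode by mode with the following parameters. The quantities $\omega$, $b$, $p$, $E$ and $k_*$ are introduced below.

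| $H$ | $M$ | $r_0$ | $\delta$ | $\omega$ | $b$ | $p$ | $E$ | $k_*$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 67.1 | 0.987 | 0.026 | 0.52 | 1.386 | 0.0104 | 0.0128 | 3.6 |
| 10 | 235 | 0.88 | 0.035 | 2.5 | 1.02 | 0.126 | 1.24 | 4.5 |
| 100 | 1000 | 0.65 | 0.02 | 5.6 | 1.02 | 0.332 | 32.4 | 6 |

The bounds obtained for these values of $M$ hold also for smaller $M$. Apply (4) at the reduced Marangoni number $M'=r_0M$. The left side of (10) is then

$$Q=\sum_{\mathbf k}q_k(M')\int|s_{\mathbf k}|^2dt'+Z^2,\qquad Z^2=\int\|\nabla\chi\|^2dt'.$$

We first bound $q_k$ from below. Round the published values of $M_E$ down to $M_0=66.83,\ 227.2,\ 821.5$, and put $\mu=M'/M_0<1$. Then $Q\ge(1-\mu)I$ and $M_0\alpha+M_0^2\beta\le\Lambda+H$. The published values of $M_c$ give $M_0\alpha\le x(\Lambda+H)$ with $x=0.84,\ 0.55,\ 0.25$. Hence

$$q_k(M')\ge[1-x\mu-(1-x)\mu^2](\Lambda+H)\ge p(\Lambda+H).\tag{13}$$

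By (3) and comparison with the solution on a half line, $0\le y\le\zeta(1+k\zeta)e^{-k\zeta}/(8k)$. Therefore $\alpha=-y'(1)\le1/(8k)$ and $\beta\le5/(512k^3)$, so

$$q_k(M')\ge k+H-\frac{M'}{8k}-\frac{5M'^2}{512k^3}.\tag{14}$$

For $H=0$ we treat $k\le1$ separately. There (3) gives $g\le0.294k^2z^2\zeta$. With $\psi\le z$ and $\beta\le\int g^2dz/(4\pi^2)$, this yields $M'\alpha\le0.974k^2$ and $M'^2\beta\le0.092k^4$. Since $\Lambda\ge1+0.31k^2$ in this range, $q_k>0.2$.

We next bound the right side of (10). In the surface layer $y\le0.032\zeta$. For $k\ge4$ this follows from the half-line bound. For $k\le4$ it follows from $y\le\alpha\sinh(k\zeta)/k$ and $\alpha\le(\Lambda+100)/3303$, the latter from the value of $M_c$ at $H=100$. Since $\psi\le1-\zeta$,

$$|s|,\ |\phi|_z\le F\equiv\Phi|s|+\zeta^{1/2}Z,\qquad\Phi=1+(0.016M'-1)\delta.$$

For $H=10$ and $100$, Eq. (6) with $\varepsilon=0.002$ gives $G\le bF$. For $H=0$, Eq. (11) gives

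$$G^2\lesssim(1+1.5\delta)^2\big(\tfrac{16}9F^2+3\zeta I\big)\le b^2F^2+3.24\,\zeta I.$$

Now insert into (10) the inequality

$$|w|_zG\le\frac{|w|_z^2}{2\omega M\zeta}+\frac{\omega M\zeta}2G^2.$$

The term $3.24\zeta I$, present only for $H=0$, contributes less than $9\times10^{-5}I\le0.01Q$. By (3), the term in $|w|_z^2$ contributes at most $\sum_{\mathbf k}c_k\int|s_{\mathbf k}|^2dt'$, where

$$c_k=\frac M{2\omega}\int_0^\delta\eta\,\zeta\gamma^2e^{-2k\zeta}d\zeta\le\frac{M(1-r_0)}{2\omega}\min\Big\{\frac{\gamma^2\delta}3,\ \frac k{8e},\ \frac1{8\delta}\Big\}.\tag{15}$$

The terms in $F^2$ carry the total weight

$$P=\int_0^\delta\Big(\frac{\eta^2}{r^2}+\frac{b^2\omega M}2\eta\zeta\Big)d\zeta=\frac2\delta(\tau\arctan\tau-1+r_0)+\frac{b^2\omega M(1-r_0)\delta}6,$$

where $\tau^2=(1-r_0)/r_0$. In the three cases $P\le0.0127,\ 1.036,\ 18.26$. The mean of $\zeta$ under this weight is at most $\delta/2$, because $\eta/r$ decreases with $\zeta$ and $\eta\zeta$ is symmetric about $\delta/2$. The $F^2$ terms are therefore at most

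$$P\big(\Phi|s|+\sqrt{\delta/2}\,Z\big)^2\le E|s|^2+0.9Z^2,$$

since the tabulated $E$ exceeds $P\Phi^2/(1-P\delta/1.8)$.

It remains to check that $E+c_k\le0.98\,q_k$ for all $k$. For $H=0$ and $k\le1$ this is immediate from $q_k>0.2$. Elsewhere, convexity reduces the check to a few points.

For $k\le k_*$, use (13) and the first entry of (15). Take $\gamma\le k/2$, except for $H=0$ and $1\le k\le2$, where we take $\gamma\le k^2/4$. On each interval the bound on $E+c_k$ is convex in $k^2$, while $\Lambda=1+\sum_{n\ge1}2k^2/(k^2+n^2\pi^2)$ is concave in $k^2$. The endpoints therefore suffice.

For $k_*\le k\le e/\delta$, use the linear entry of (15) and the bound (14), which is concave and increasing in $k$. Again the endpoints suffice. Beyond $e/\delta$ the constant entry of (15) applies.

The following table lists the upper bound on $E+c_k$ and the lower bound on $q_k$ at each endpoint.

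| $H$ | Small $k$, by (13) | $k_*$, by (13) | $k_*$, by (14) | $e/\delta$, by (14) |
|---|---|---|---|---|
| 0 | $k=1$: 0.0133, 0.0136; $k=2$: 0.0201, 0.0215 | 0.0365, 0.0374 | 0.154, 0.38 | 4.1, 104 |
| 10 | $k=0$: 1.24, 1.38 | 1.58, 1.82 | 2.41, 4.17 | 21.5, 87 |
| 100 | $k=0$: 32.4, 33.5 | 34.3, 35.1 | 41.1, 73 | 229, 235 |

Every ratio is below 0.98, so (10) gives $Q\lesssim0.99Q$. Since $Q\ge(1-\mu)I$, $I$ is bounded, and (ii) is proved.

For (iii) we spread the weight over the whole layer. Let $Y_0=\zeta+H^{-1}$, $Y=Y_0+\theta$ and $R=\theta/Y_0$. Here $Y$ is the temperature above ambient, and it satisfies $\partial_zY=-HY$ at the surface. Multiplying the heat equation by $R$ gives

$$\tfrac12\frac d{dt}\langle Y_0R^2\rangle+J+\tfrac12\langle R^2\rangle_1=\Big\langle\frac w{Y_0}\,R\,\frac{Y+Y_0}2\Big\rangle,\qquad J=\langle Y_0|\nabla R|^2\rangle.\tag{16}$$

By (6), $|Y+Y_0|/2\le1+H^{-1}+\varepsilon$. Hardy's inequality gives $\|w/Y_0\|\le2\|\nabla\mathbf u\|$. Since $R$ vanishes at the bottom, $\|R\|^2\le J\int_0^1(\zeta/Y_0)\,dz\le J$. Finally, Eq. (2) with $\phi=R/H$ gives $\int\|\nabla\mathbf u\|^2dt'\le(M^2/H)\int J\,dt'+O(1)$.

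Thus $\int J\,dt'$ is bounded whenever $2(1+H^{-1})M<H^{1/2}$, and decay follows as before. This proves the first bound in (iii) for every $Pr$. The bound $M_D<188$ is derived in note [15].

At $Pr=\infty$, a pointwise argument gives the full order in $H$. At each height, $w$ is $M$ times the convolution of $s$ with a kernel $K_z$ whose Fourier transform is $g$. This kernel has zero mean, and $\kappa=\frac12\sup_z\int|K_z|\,dx\,dy$ is finite [16]. Hence $|w|\le\kappa M(\max s-\min s)$.

Let $\Omega=\limsup_{t\to\infty}(\max s-\min s)$, which is finite by (6). For any $U>\kappa M\Omega$, eventually $|w|\le U$. Define two profiles $Y^\pm(z)$ by

$$\frac{dY^\pm}{dz}=-j^\pm e^{\mp U\zeta},\quad Y^\pm(1)=\frac{j^\pm}H,\quad j^\pm=\frac{1+H^{-1}}{a^\pm+H^{-1}},\quad a^\pm=\int_0^1e^{\mp U\zeta}d\zeta.$$

Both satisfy the boundary conditions on $Y$. For any flow with $|w|\le U$, $Y^+$ is a supersolution of the advection–diffusion equation and $Y^-$ is a subsolution.

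Initial departures from these bounds die out. Indeed, with $h(z)=1+\int_0^ze^{(U+1)(1-z')}dz'$, the function $h(z)e^{-t/h(1)}$ is a positive supersolution for the homogeneous boundary conditions. By comparison, $Y^--o(1)\le Y\le Y^++o(1)$ uniformly as $t\to\infty$.

Now $1/a^+-1/a^-=U$ and $a^+\le1$, so

$$H\Omega\le j^+-j^-=\frac{(1+H^{-1})(a^--a^+)}{(a^++H^{-1})(a^-+H^{-1})}\le\frac{a^--a^+}{a^+a^-}=U.$$

Letting $U$ decrease to $\kappa M\Omega$ shows that $\Omega=0$ whenever $\kappa M<H$. We may then let $U\to0$, which gives $Y\to Y_0$ uniformly. Since $M_E$ increases with $H$,

$$M_G\ge\max(66.83,\ H/\kappa).\tag{17}$$

At any fixed $k$, $M_c\le(\Lambda+H)/\alpha$ and $M_E\le[(\Lambda+H)/\beta]^{1/2}$. These inequalities and (17) complete (iii).

For (iv), let $k$ be the largest wavenumber at which $M_c$ is attained. Let $f=\sum_{j=1}^3\cos(\mathbf k_j\cdot\mathbf x)$, where the $\mathbf k_j$ have length $k$ and sum to zero. We restrict the steady problem to Hölder spaces of fields with the symmetry of $f$.

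The linearization at $M_c$ is a compact perturbation of the Laplacian. Its kernel is spanned by $f\Theta(z)$, where $\Theta''-k^2\Theta=-W$, $W=M_cg$, $\Theta(0)=0$ and $\Theta(1)=1$. Its cokernel is spanned by $f\psi$, since

$$\langle f\psi(\nabla^2\theta+w)\rangle=(M\alpha-\Lambda-H)\langle fs\rangle_1.$$

The crossing is transversal because $\alpha>0$. Bifurcation from a simple eigenvalue [17] therefore gives a smooth branch $\theta=Af\Theta+O(A^2)$.

We have $\langle f^2\rangle=\langle f^3\rangle=3/2$, $\langle f|\nabla f|^2\rangle=k^2\langle f^3\rangle/2$, and $\mathbf u_h=AW'\nabla f/k^2+O(A^2)$. To leading order, then,

$$\langle f\psi\,\mathbf u\cdot\nabla\theta\rangle=\tfrac32A^2\int_0^1\psi\big(\tfrac12W'\Theta+W\Theta'\big)dz=-\tfrac34A^2\int_0^1W(\psi'\Theta-\psi\Theta')\,dz.$$

Since $(\psi'\Theta-\psi\Theta')'=\psi W$,

$$\frac M{M_c}-1=-\frac A{2(\Lambda+H)}\int_0^1W(z)\int_0^z\psi W\,dz'\,dz+O(A^2).\tag{18}$$

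The double integral is positive for every $H$. Hexagons with warm, rising centers ($A>0$) thus exist below $M_c$, which proves (iv). The sign agrees with earlier calculations at selected parameter values [3,6].

In summary, neither classical threshold marks the disappearance of convection: at infinite Prandtl number, $M_E<M_G<M_c$ for every Biot number. The global threshold grows in proportion to $H$, as the linear one does, so the $H^{1/2}$ growth of $M_E$ reflects only the energy method. The gap between $M_D$ and $M_E$, about 18% at small $H$, is also removed for sufficiently large finite $Pr$.

These results do not determine the 3.2% hysteresis of Ref. [4], where $H\approx0.2$ and $Pr\approx83$. Our gain over $M_E$ is 22% at $H=100$ but only 0.4% at $H=0$, where the bounds still permit a hysteresis of nearly 16%. We have not evaluated $Pr_0$ or $c$, and the model omits buoyancy, surface deformation and sidewalls.

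---

[1] H. Bénard, Rev. Gén. Sci. Pures Appl. **11**, 1261 (1900).

[2] J. R. A. Pearson, J. Fluid Mech. **4**, 489 (1958).

[3] J. W. Scanlon and L. A. Segel, J. Fluid Mech. **30**, 149 (1967); A. Cloot and G. Lebon, *ibid.* **145**, 447 (1984).

[4] M. F. Schatz, S. J. VanHook, W. D. McCormick, J. B. Swift, and H. L. Swinney, Phys. Rev. Lett. **75**, 1938 (1995).

[5] A. Thess and S. A. Orszag, J. Fluid Mech. **283**, 201 (1995).

[6] P. C. Dauby, G. Lebon, P. Colinet, and J. C. Legros, Q. J. Mech. Appl. Math. **46**, 683 (1993); H. Dijkstra, T. Sengul, and S. Wang, arXiv:1105.0967.

[7] S. H. Davis, J. Fluid Mech. **39**, 347 (1969).

[8] G. Hagstrom and C. R. Doering, Phys. Rev. E **81**, 047301 (2010).

[9] G. Fantuzzi and A. Wynn, "Exact energy stability of Bénard–Marangoni convection at infinite Prandtl number," arXiv:1702.02752. The three pairs $(M_E,M_c)$ come from their Table 1 and are the only numerical input to (ii).

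[10] P. J. Goulart and S. Chernyshenko, Physica D **241**, 692 (2012); F. Fuentes, D. Goluskin, and S. Chernyshenko, arXiv:1911.09079; V. Iligaray, D. Aballay, and F. Fuentes, arXiv:2604.23915; D. Darrow, E. Carlson, and D. Goluskin, arXiv:2606.18232.

[11] The separate tools have precedents. For weighted energies, see B. Straughan, *The Energy Method, Stability, and Nonlinear Convection* (Springer, 2004). The truncation behind (7) is Stampacchia's device. In bounds on buoyancy-driven heat transport, the maximum principle was used by P. Constantin and C. R. Doering, J. Stat. Phys. **94**, 159 (1999), and inertia was treated as a perturbation of Stokes flow by A. Choffrut, C. Nobili, and F. Otto, J. Differ. Equ. **260**, 3860 (2016).

[12] Since $L(x)/x$ increases and $L(x)/x^2$ decreases, $0\le zL(k)-L(kz)\le z\zeta L(k)$. Comparing Taylor coefficients gives $SL(k)\le N/2$. These facts prove $g\ge0$ and the second bound in (3). Next, $\gamma=k(S^2-k^2)/(2N)$. Taylor coefficients give $\gamma\le k^2/4$, and $1-e^{-2k}>2k-2k^2$ gives $\gamma<k/2$. Finally, $n(\zeta)=\gamma\zeta e^{-k\zeta}-g$ has $n(0)=n'(0)=0$ and $n(1)>0$. The function $n''-k^2n$ is a combination of $e^{\pm k\zeta}$, so it changes sign at most once, and it equals $k^2-2k\gamma>0$ at $\zeta=0$. The derivative of $n/\sinh k\zeta$ has the sign of $\int_0^\zeta(n''-k^2n)\sinh k\zeta'\,d\zeta'$. That ratio therefore rises from zero, turns at most once, and ends positive. Hence $n\ge0$.

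[13] The functions $T_+$ and, for $H>0$, $(T+1+H^{-1})_-$ are subsolutions that vanish at the bottom, so they decay exponentially in mean square. Nash's estimate, which is unaffected by solenoidal advection, makes the decay uniform; J. Nash, Am. J. Math. **80**, 931 (1958).

[14] Write $\mathbf V=(\nabla_h\partial_zX,-\nabla_h^2X)$, where $\nabla^4X=\phi$, with $X=\partial_zX=0$ at the bottom and $X=\partial_z^2X=0$ at the surface. By Poincaré's inequality in $z$, the second derivatives of $X$ control $X$ and $\nabla X$. Test the equation over the infinite layer with $X\exp[-\nu(1+|\mathbf x-\mathbf x_0|^2)^{1/2}]$, where $\mathbf x$ is horizontal and $\nu$ is small and fixed. This bounds the $W^{2,2}$ norm of $X$ on every unit column by $C\sup|\phi|$. Local $W^{4,4}$ estimates [S. Agmon, A. Douglis, and L. Nirenberg, Commun. Pure Appl. Math. **12**, 623 (1959)] and Sobolev embedding then bound the third derivatives of $X$ pointwise, independently of the periods.

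[15] For $\phi$ vanishing at the surface, (5) requires $4\lambda\ge1/Ra_c$, where $Ra_c<1101$ is the critical Rayleigh number between one rigid and one free isothermal boundary [S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Oxford, 1961)]. For $\phi=\psi\cos kx$, with $\mathbf u$ equal to half the corresponding Stokes flow, (5) requires $\lambda M^2\gamma/4\le\Lambda+H$. As $k\to\infty$ this becomes $\lambda M^2\le8$. Thus $M_D^2\le32Ra_c<188^2$.

[16] The function $\frac12k\zeta e^{-k\zeta}$ is the transform of $-\frac12\zeta\partial_\zeta$ applied to the Poisson kernel. By scaling, that kernel has a finite $L^1$ norm independent of $\zeta$. The remainder is
$$g-\tfrac12k\zeta e^{-k\zeta}=\frac k{2N}\big[(S^2-N)\zeta\cosh k\zeta-k\sinh k\zeta\big].$$
It is smooth in $k\ge0$ and decays exponentially with all its derivatives, uniformly in $z$. As a function of the wavevector, its only singularity is a cone at the origin, so it is bounded in $W^{3/2,2}(\mathbb R^2)$. Its kernel is then uniformly integrable by the Cauchy–Schwarz inequality.

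[17] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971). If the linearization of a smooth problem about its trivial solution has a one-dimensional kernel and cokernel, and the crossing is transversal, a smooth curve of nontrivial solutions branches off in the direction of the kernel.
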